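\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tL}{\tilde{L}}

\begin{document}

\title[Axisymmetric flows outside a cylinder]{Global axisymmetric flows outside a cylinder\\ from the energy equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abe and Seregin on unique global mild solutions of the Navier-Stokes equations outside a cylinder, for the slip boundary condition and axisymmetric data in $L^{3}\cap L^{2}$. The solution is constructed by one contraction argument and continued by the energy equality alone. No condition on the swirl is needed.
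\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\qquad\text{in }\Pi\times(0,\infty).
\end{equation}
The domain is $\Pi=\{r>1\}\subset\mathbb{R}^3$ in cylindrical coordinates $(r,\theta,z)$, and the boundary condition is the slip condition
\begin{equation}\label{slip}
(D(u)n)_{\mathrm{tan}}=0,\quad u\cdot n=0\qquad\text{on }\partial\Pi,
\end{equation}
where $n=-e_r$ and $D(u)$ is the symmetric part of $\nabla u$. A field $u=u^re_r+u^\theta e_\theta+u^ze_z$ is \emph{axisymmetric} if its three components do not depend on $\theta$. Equivalently, $u(x)={}^tRu(Rx)$ for all rotations $R$ about the $z$-axis. We call $u^\theta$ the swirl and write $v=u^re_r+u^ze_z$.

In $\mathbb{R}^3$, axisymmetric flows without swirl are globally regular \cite{La68}, \cite{UY}. Away from the axis, swirl can be allowed. For the Dirichlet condition this is due to Ladyzhenskaya \cite{La69}. For the slip condition, Abe and Seregin \cite[Theorem 1.1]{AS} obtained unique global mild solutions for axisymmetric $u_0\in L^3\cap L^2$ with $ru_0^\theta\in L^\infty$. Their proof combines a local theory, a maximum principle for $ru^\theta$ and two vorticity estimates. Our purpose is to prove their theorem with the energy as the only a priori estimate.

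We keep the setting of \cite{AS}. Let $L^p_\sigma$ be the closure in $L^p(\Pi)$ of the divergence-free test fields, and put $\tL^p=L^p\cap L^2$ and $\tL^p_\sigma=L^p_\sigma\cap L^2_\sigma$. Let $\p$ be the Helmholtz projection and $A=\p\Delta$ the Stokes operator for \eqref{slip}. A mild solution is a solution of
\begin{equation}\label{mild}
u(t)=e^{tA}u_0-\int_0^te^{(t-s)A}\p(u\cdot\nabla u)(s)\,\dd s,
\end{equation}
and the energy equality is
\begin{equation}\label{energy}
\begin{aligned}
\int_\Pi|u(t)|^2\dd x&+2\int_0^t\!\!\int_\Pi\Big(|\nabla v|^2+|\nabla u^\theta|^2+\Big|\frac{u^\theta}{r}\Big|^2\Big)\dd x\,\dd s\\
&+2\int_0^t\!\!\int_{\partial\Pi}|u^\theta|^2\dd\mathcal{H}\,\dd s=\int_\Pi|u_0|^2\dd x,
\end{aligned}
\end{equation}
with the surface measure $\mathcal{H}$. We write $BC$ for bounded continuous functions.

\begin{thm}\label{main}
For every axisymmetric $u_0\in\tL^3_\sigma(\Pi)$, there is exactly one axisymmetric mild solution $u\in BC([0,\infty);\tL^3(\Pi))$. It satisfies \eqref{energy} for all $t\geq0$, and
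\begin{equation}\label{bound}
\sup_{t\geq0}\|u(t)\|_{\tL^3}\leq C\big(1+\|u_0\|_{\tL^3}\big)\exp\big(C\|u_0\|_{L^2}^6\big)
\end{equation}
with an absolute constant $C$.
\end{thm}

\begin{rems}
(i) Theorem \ref{main} contains \cite[Theorem 1.1]{AS}. We do not assume $ru_0^\theta\in L^\infty$, and uniqueness does not require \eqref{energy}. For the solution we construct, the integral in \eqref{mild} is a Bochner integral in $\tL^3$. For uniqueness, \eqref{mild} need only hold in the weak form \eqref{weak}.

\noindent
(ii) It is already known that the condition on the swirl can be dropped in other classes of solutions. As reported in \cite{LZ}, Liu proved global well-posedness of axisymmetric weak solutions in $\Pi$ for $L^2$ data and Navier conditions. Liu and Zhao \cite[Theorem 1.1]{LZ} treat $H^2$ data by a Galerkin scheme, the Aubin-Lions lemma and an estimate of $\partial_tu$. Guo, Wang and Xie \cite{GWX} treat variable density and the Dirichlet condition by an $H^1$-estimate and a logarithmic Sobolev inequality, and remark that their method applies to Navier conditions. To deduce Theorem \ref{main} from such results, one must still add continuity in $L^3$ at $t=0$ and a bound uniform in time. The proof below gives both directly. It uses no compactness, no Gronwall argument and no higher-order energy estimate.

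\noindent
(iii) The individual tools are classical. The use of planar interpolation inequalities away from the axis is Ladyzhenskaya's idea \cite{La69}; see \cite[Lemma 2.2]{LZ} for an $L^4$ version in $\Pi$. The iteration with time weights is Kato's \cite{Kato}. Comparing a lower bound for the life span with the energy goes back to Leray \cite{Leray}; see also \cite{Giga}. Our contribution is to carry out these steps in the space $\tL^3$ of the theorem itself, so that one estimate yields local existence, continuation and the uniform bound.
\end{rems}

Here is the idea of the proof. Since $r\geq1$, axisymmetric fields obey the interpolation inequalities of the plane, where $L^3$ is subcritical. Hence a solution starting at time $s$ lives for a time of order $\|u(s)\|_{\tL^3}^{-6}$ (when this is at most one), and during that time its norm grows at most by a fixed factor. A very large norm at time $t$ therefore forces
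\[
\|u(s)\|_{\tL^3}^6\geq \frac{c}{t-s}
\]
until $s$ is very close to $t$. But the energy controls the time integral of exactly this sixth power, and $1/(t-s)$ is not integrable.

Section 2 recalls the linear theory and proves the interpolation inequality. Section 3 gives local existence and uniqueness, and Section 4 the energy equality. Theorem \ref{main} is proved in Section 5.

\section{The Stokes semigroup and an interpolation inequality}

We collect the linear tools. Let $\|\cdot\|_p$ be the norm of $L^p(\Pi)$ and $(\cdot,\cdot)$ the inner product of $L^2(\Pi)$. We set
\[
\|f\|_{1,p}=\|f\|_p+\|\nabla f\|_p,\qquad \|f\|_{\tL^p}=\max\{\|f\|_p,\|f\|_2\},\qquad \|f\|=\|f\|_{\tL^3}.
\]
The letter $C$ denotes constants independent of the functions and times involved.

\subsection{The Stokes semigroup}
The following published results hold in every uniformly $C^3$ domain, and so in $\Pi$. They are the ones used in \cite{AS} to formulate \eqref{mild}. We need them for $p=2,3$.

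\begin{prop}[\cite{FKS07}, \cite{FR}]\label{linear}
Let $2\leq p<\infty$. The orthogonal projection $\p:L^2\to L^2_\sigma$ is bounded from $\tL^p$ to $\tL^p_\sigma$. The operator $A=\p\Delta$, defined on the fields in $\tL^p_\sigma\cap W^{2,p}\cap H^2$ satisfying \eqref{slip}, generates an analytic $C_0$-semigroup on $\tL^p_\sigma$.
\end{prop}

By the open mapping theorem, the graph norm of $A$ is equivalent to the norm of $W^{2,p}\cap H^2$. Analyticity thus gives the cases $k=0,2$ of
\begin{equation}\label{smooth}
\|\nabla^ke^{tA}f\|_{\tL^p}\leq Ct^{-k/2}\|f\|_{\tL^p},\qquad f\in\tL^p_\sigma,\quad 0<t\leq1,\quad k=0,1,2,
\end{equation}
and $k=1$ follows by interpolation.

Let $D(A)$ be the domain for $p=2$. In components, \eqref{slip} reads $u^r=0$, $\partial_ru^\theta=u^\theta$, $\partial_ru^z=0$ on $\{r=1\}$. Green's formula therefore gives
\begin{equation}\label{green}
-(Au,\varphi)=(\nabla u,\nabla\varphi)+\int_{\partial\Pi}u^\theta\varphi^\theta\,\dd\mathcal{H}=:a(u,\varphi),\qquad u,\varphi\in D(A).
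\end{equation}
In particular the generator $A$ is symmetric, so $e^{tA}$ is self-adjoint on $L^2_\sigma$.

Let $X$ be the closed subspace of axisymmetric fields in $\tL^3_\sigma$. The map $Uf(x)={}^tRf(Rx)$ is orthogonal on $L^2$, preserves $L^2_\sigma$ and \eqref{slip}, and commutes with $\Delta$. So it commutes with $\p$ and $e^{tA}$. Also $U(u\cdot\nabla w)=Uu\cdot\nabla Uw$. Hence every operation in \eqref{mild} preserves axial symmetry.

\subsection{An interpolation inequality}
All the gain from the symmetry is in the next statement. It applies to axisymmetric fields and to their gradients, since $\nabla u(Rx)=R\,\nabla u(x)\,{}^tR$ for such a field.

\begin{prop}\label{GN}
Let $2\leq p\leq q\leq\infty$, $p<\infty$ and $\sigma=2/p-2/q<1$. If $f\in W^{1,p}(\Pi)$ is vector or matrix valued and its Euclidean norm $|f|$ does not depend on $\theta$, then
\begin{equation}\label{interp}
\|f\|_q\leq C\|f\|_p^{1-\sigma}\|f\|_{1,p}^\sigma.
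\end{equation}
\end{prop}

\begin{proof}
Consider $g=r^{1/p}|f|$ on the half-plane $H=\{(r,z):r>1\}$ with the measure $\dd r\,\dd z$. Since $r\geq1$, we have $r^{1/q}|f|\leq g$ and $|\nabla g|\leq r^{1/p}(|f|+|\nabla f|)$. As $\dd x=r\,\dd r\,\dd\theta\,\dd z$, it follows that
\[
\|f\|_q\leq C\|g\|_{L^q(H)},\qquad \|g\|_{L^p(H)}\leq\|f\|_p,\qquad \|\nabla g\|_{L^p(H)}\leq\|f\|_{1,p}.
\]
Now apply the Gagliardo-Nirenberg inequality $\|g\|_{L^q}\leq C\|g\|_{L^p}^{1-\sigma}\|\nabla g\|_{L^p}^\sigma$ in $\mathbb{R}^2$ \cite{Nir} to the even reflection of $g$.
\end{proof}

\section{Local existence of axisymmetric solutions}

We construct solutions with a life span depending only on $\|u_0\|$, and then prove uniqueness.

\subsection{Local solvability}
We call $u\in C([0,T];X)$ a \emph{regular solution} on $[0,T]$ if $\nabla u(t)\in\tL^3$ for a.e.\ $t$, $u\cdot\nabla u\in L^1(0,T;\tL^3)$, and \eqref{mild} holds for $0\leq t\leq T$. By the semigroup property, a regular solution on $[0,s]$ followed by a regular solution with initial value $u(s)$ is again a regular solution.

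\begin{lem}\label{local}
There are constants $0<c\leq1\leq K$ with the following property. If $u_0\in X$, $0<T\leq1$ and $T\|u_0\|^6\leq c$, then there is a regular solution on $[0,T]$ with $\|u(t)\|\leq K\|u_0\|$ for $0\leq t\leq T$.
\end{lem}

\begin{proof}
Let $Y$ be the Banach space of all $u\in C([0,T];X)$ with $\nabla u\in C((0,T];\tL^3)$ and
\[
\|u\|_Y=\sup_{0<t\leq T}\big(\|u(t)\|+t^{1/2}\|\nabla u(t)\|\big)<\infty.
\]
By \eqref{smooth}, $\|e^{tA}u_0\|_Y\leq C_0\|u_0\|$ with some $C_0\geq1$. For $u,w\in Y$, the case $(p,q)=(3,\infty)$ of \eqref{interp} gives $\|u(s)\|_\infty\leq Cs^{-1/3}\|u\|_Y$. So $f=\p(u\cdot\nabla w)$ belongs to $C((0,T];X)$, and
\begin{equation}\label{nonlin}
\|f(s)\|\leq C\|u(s)\|_\infty\|\nabla w(s)\|\leq Cs^{-5/6}\|u\|_Y\|w\|_Y.
\end{equation}
Set $B(u,w)(t)=\int_0^te^{(t-s)A}f(s)\,\dd s$. By \eqref{smooth} and \eqref{nonlin},
\begin{align*}
\|B(u,w)(t)\|+t^{1/2}\|\nabla B(u,w)(t)\|
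&\leq C\|u\|_Y\|w\|_Y\int_0^t\Big(1+\frac{t^{1/2}}{(t-s)^{1/2}}\Big)\frac{\dd s}{s^{5/6}}\\
&=C_1t^{1/6}\|u\|_Y\|w\|_Y.
\end{align*}
In particular $B(u,w)(t)\to0$ in $X$ as $t\to0$. Continuity of $B(u,w)$ and of its gradient for $t>0$ follows by dominated convergence after the substitution $s=t\tau$. Thus $B(u,w)\in Y$.

Take $K=2C_0$ and $c=\min\{1,(4C_1K)^{-6}\}$, so that $C_1T^{1/6}K\|u_0\|\leq1/4$. Then $u\mapsto e^{tA}u_0-B(u,u)$ maps the ball $\|u\|_Y\leq K\|u_0\|$ into itself, with Lipschitz constant at most $1/2$. Its fixed point is a regular solution, because $s^{-5/6}$ is integrable.
\end{proof}

\subsection{Uniqueness}
Let $\varphi\in L^2_\sigma$ be axisymmetric. The case $(p,q)=(2,6)$ of \eqref{interp} and \eqref{smooth} give
\begin{equation}\label{dual}
\|\nabla e^{tA}\varphi\|_6\leq Ct^{-5/6}\|\varphi\|_2,\qquad 0<t\leq1.
\end{equation}
Test \eqref{mild} with $\varphi$, use the self-adjointness of $e^{tA}$ and integrate by parts. The result is
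\begin{equation}\label{weak}
(u(t),\varphi)=(e^{tA}u_0,\varphi)+\int_0^t\big(u(s),u(s)\cdot\nabla e^{(t-s)A}\varphi\big)\,\dd s.
\end{equation}
The integration by parts is valid whenever $u(s)\in H^1\cap L^2_\sigma$, since then $u(s)\cdot\psi\in H^1$ for $\psi\in H^2$, and the gradient of this function is orthogonal to $u(s)$. If no derivative of $u$ is assumed, \eqref{weak} is the meaning of \eqref{mild}. By \eqref{dual}, its integral converges for every $u\in C([0,T];X)$.

\begin{lem}\label{unique}
For given $u_0\in X$, at most one $u\in C([0,T];X)$ satisfies \eqref{weak} for all $t\in[0,T]$ and all axisymmetric $\varphi\in L^2_\sigma$.
\end{lem}

\begin{proof}
Let $u,\bar u$ be two such functions, $w=u-\bar u$ and $M=\sup_t(\|u\|_3+\|\bar u\|_3)$. By H\"older's inequality,
\[
|(u,u\cdot\nabla\psi)-(\bar u,\bar u\cdot\nabla\psi)|=|(w,u\cdot\nabla\psi)+(\bar u,w\cdot\nabla\psi)|\leq M\|w\|_2\|\nabla\psi\|_6.
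\]
Suppose that $w=0$ on $[0,t_0]$, which is true for $t_0=0$. Subtracting the two identities \eqref{weak}, taking $\varphi=w(t)$ and using \eqref{dual}, we get
\[
\|w(t)\|_2\leq CM(t-t_0)^{1/6}\sup_{t_0\leq s\leq t}\|w(s)\|_2,\qquad t_0\leq t\leq\min\{t_0+1,T\}.
\]
So $w$ vanishes on a further interval whose length depends only on $M$. Finitely many steps cover $[0,T]$.
\end{proof}

\section{The energy equality}

In this section we prove:

\begin{lem}\label{en}
Every regular solution on $[0,T]$ satisfies \eqref{energy} for $0\leq t\leq T$.
\end{lem}

This follows from the standard identity for the linear problem, whose proof we include.

\begin{prop}\label{linen}
Let $u_0\in L^2_\sigma$, $f\in L^1(0,T;L^2_\sigma)$ and $u(t)=e^{tA}u_0+\int_0^te^{(t-s)A}f(s)\,\dd s$. Then $u\in L^2(0,T;H^1)$ and
\begin{equation}\label{linid}
\|u(t)\|_2^2+2\int_0^ta(u,u)\,\dd s=\|u_0\|_2^2+2\int_0^t(f,u)\,\dd s,\qquad 0\leq t\leq T.
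\end{equation}
\end{prop}

\begin{proof}
If $u_0\in D(A)$ and $f\in C^1([0,T];L^2_\sigma)$, then $u$ is a classical solution of $u'=Au+f$ \cite[Section 4.2]{Pazy}, and \eqref{linid} follows from \eqref{green}. In general, approximate $(u_0,f)$ by such data in $L^2_\sigma\times L^1(0,T;L^2_\sigma)$. The corresponding solutions $u_j$ converge to $u$ in $C([0,T];L^2)$ by the formula defining them. Then \eqref{linid} for $u_j-u_k$ shows that they also converge in $L^2(0,T;H^1)$. Since $a$ is continuous on $H^1$ by the trace theorem, \eqref{linid} passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{en}]
Apply Proposition \ref{linen} with $f=-\p(u\cdot\nabla u)$. For a.e.\ $s$, we have $u(s)\in H^1$, and $u(s)\in L^\infty$ by \eqref{interp}. So $|u(s)|^2\in H^1$, and $2(f,u)=-(u,\nabla|u|^2)=0$ because $u(s)\in L^2_\sigma$. Finally, $|\nabla u|^2=|\nabla v|^2+|\nabla u^\theta|^2+|u^\theta/r|^2$ for axisymmetric $u$, so \eqref{linid} is \eqref{energy}.
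\end{proof}

\section{Global bounds on $\tL^3$}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is Lemma \ref{unique}. By Lemma \ref{local}, there is a regular solution on $[0,T_0]$ with $T_0=c(1+\|u_0\|)^{-6}\leq1$. Let $T_*\in[T_0,\infty]$ be the supremum of all $T$ for which a regular solution exists on $[0,T]$. By Lemma \ref{unique} these solutions define one function $u$ on $[0,T_*)$, and it satisfies \eqref{energy} by Lemma \ref{en}.

The case $(p,q)=(2,3)$ of \eqref{interp} gives $\|u\|^6\leq C\|u\|_2^4\|u\|_{1,2}^2$. Hence, by \eqref{energy},
\begin{equation}\label{six}
\int_I\|u(s)\|^6\,\dd s\leq C\|u_0\|_2^6=:E
\end{equation}
for every interval $I\subset[0,T_*)$ of length at most one.

Put $\delta=T_0e^{-1-E/c}$ and let $T_0\leq t<T_*$. There is an $s\in[t-T_0,t-\delta]$ with
\[
(t-s)\|u(s)\|^6\leq c.
\]
Indeed, otherwise the integral of $\|u\|^6$ over this interval would be at least $c\log(T_0/\delta)=c+E$, contrary to \eqref{six}. Apply Lemma \ref{local} with the initial value $u(s)$ and $T=t-s$. By uniqueness, the solution so obtained is $u(s+\cdot)$. Therefore
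\[
\|u(t)\|\leq K\|u(s)\|\leq K(c/\delta)^{1/6}=K(1+\|u_0\|)\,e^{(1+E/c)/6}=:M.
\]
For $t\leq T_0$, Lemma \ref{local} gives $\|u(t)\|\leq K\|u_0\|\leq M$ directly.

Thus $\|u\|\leq M$ on $[0,T_*)$, and Lemma \ref{local} continues $u$ from any time $s<T_*$ by the fixed amount $c(1+M)^{-6}$. It follows that $T_*=\infty$, that $u\in BC([0,\infty);\tL^3)$, and that \eqref{bound} holds.
\end{proof}

\begin{rems}
(i) (Other boundary conditions) The slip condition enters only through Proposition \ref{linear}, the identity \eqref{green} and its invariance under rotations. For the Dirichlet condition, the analogue of Proposition \ref{linear} is proved in \cite{FKS09}, and \eqref{green} holds without the boundary integral. So the same proof gives Theorem \ref{main} in that case, with no boundary term in \eqref{energy}.

\noindent
(ii) (The axis) Proposition \ref{GN} uses the lower bound on $r$, and our estimates are not uniform for the domains $\{r>\varepsilon\}$ as $\varepsilon\to0$. The $L^\infty$-bound for $ru^\theta$ and the vorticity estimates of \cite{AS} carry information beyond the statement of their theorem, and we do not reprove them.
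\end{rems}

\end{document}
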